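\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}

\begin{document}

\title[S-gaps without T-gaps]{S-gaps without T-gaps from a productive chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez and Todorcevic proved that there can be a fillable $(\omega_1,\omega_1)$-gap in $\mathcal P(\omega)/{\rm Fin}$ while no gap satisfies the stronger condition $T$. We give a short proof of this theorem. The forcing that destroys T-gaps stays ccc after any other ccc forcing, and this alone makes it preserve fillable gaps. The proof uses neither elementary submodels nor assumptions on cardinal arithmetic.
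\end{abstract}

\maketitle

\section{Introduction}

A Souslin tree acquires an uncountable branch in a forcing extension with the same $\omega_1$. Some $(\omega_1,\omega_1)$-gaps in $\mathcal P(\omega)/{\rm Fin}$ behave similarly: they are filled in such an extension. These \emph{fillable} gaps are characterized by a Ramsey-type condition $S$. They exist under $\diamondsuit$ (see \cite{Dow}) and after adding a Cohen real (see \cite{TF}). Lopez and Todorcevic \cite{LT} considered a stronger condition $T$, and their main result separates the two. The definitions are recalled in the next section.

\begin{theo}[Lopez--Todorcevic]\label{main}
If {\rm ZFC} is consistent, then so is {\rm ZFC} together with the statement that there is a fillable $(\omega_1,\omega_1)$-gap (equivalently, an S-gap) and there are no T-gaps.
\end{theo}

The proof in \cite[Section 5]{LT}, which is independent of the results on construction schemes in that paper, starts from a model of GCH with an S-gap. It iterates posets that add an uncountable $\subseteq$-antichain to the left half of a gap. One argument with elementary submodels is used for the ccc. A second and more delicate one, the core of the proof, is used to preserve condition $S$. It has to find two compatible conditions whose indices also witness $S$ for another gap.

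We use essentially the same posets, but we do not need the second argument. The left half of a gap is a tower, a tower remains a tower as long as $\omega_1$ is preserved, and the poset is ccc for every tower. So the iteration is still ccc when an arbitrary ccc poset is put in front of it. In other words it is \emph{productively ccc}, and it therefore keeps all ground model ccc posets ccc. This suffices, because being an S-gap is witnessed by the ccc of two posets.

\begin{theo}\label{productive}
The following hold in {\rm ZFC}.
\begin{enumerate}
\item An S-gap remains an S-gap after any productively ccc forcing.
\item Some productively ccc poset forces that there are no T-gaps.
\end{enumerate}
\end{theo}

Part (1) includes the assertion that the gap is not filled in the extension. This is needed for Theorem~\ref{main} in addition to the preservation of condition $S$, and here both come from the same observation.

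The ingredients are known, and our contribution is to combine them in this way. The two posets attached to a gap are variants of Kunen's (see \cite{Sch,TF}). The ccc forcing of an antichain in a tower goes back to van Douwen and Kunen \cite{vDK}, and our proof of the ccc adapts an argument of Borodulin-Nadzieja and Chodounsk\'y \cite[Section 4]{BC}. Productively ccc posets are a classical subject (see \cite{BS,Tod}), and absoluteness of the ccc is a familiar tool from Souslin forcing \cite{JS}. Like \cite{LT}, we quote the consistency of the existence of an S-gap. Everything else that we use about gaps and towers is proved below.

\section{Preliminaries}

\subsection{Chain conditions}
A poset $\PP$ is \emph{productively ccc} if $\RR\times\PP$ is ccc for every ccc poset $\RR$. Besides the $\Delta$-system lemma, we use two textbook facts \cite[Chapter 16]{Jech}.
\begin{enumerate}
\item[(F1)] $\PP*\dot\QQ$ is ccc if and only if $\PP$ is ccc and forces that $\dot\QQ$ is ccc. In particular, a productively ccc poset is ccc and forces that every ccc poset of the ground model is still ccc.
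\item[(F2)] In a finite support iteration of ccc posets whose length has cofinality $\omega_2$, every subset of $\omega_1\times\omega$ in the final model appears at an intermediate stage.
\end{enumerate}

\subsection{Gaps and towers}
We write $x\subseteq^*y$ if $x\setminus y$ is finite, and $x=^*y$ if $x\subseteq^*y\subseteq^*x$. The letters $a$ and $b$ denote sequences $(a_\alpha)_{\alpha<\omega_1}$ and $(b_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$.

\begin{defi}
A \emph{pre-gap} is a pair $(a,b)$ of sequences of infinite sets such that $a_\alpha\cap b_\alpha=\emptyset$, $a_\alpha\subseteq^*a_\beta$ and $b_\alpha\subseteq^*b_\beta$ for all $\alpha<\beta$. A set $c\subseteq\omega$ \emph{fills} it if $a_\alpha\setminus c$ and $b_\alpha\cap c$ are finite for all $\alpha$. A \emph{gap} is a pre-gap that no set fills. A gap is
\begin{itemize}
\item \emph{fillable} if it is filled in some $\omega_1$-preserving forcing extension;
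\item an \emph{S-gap} if every uncountable $\Gamma\subseteq\omega_1$ contains $\alpha<\beta$ with $a_\alpha\cap b_\beta=a_\beta\cap b_\alpha=\emptyset$;
\item a \emph{T-gap} if every uncountable $\Gamma\subseteq\omega_1$ contains $\alpha<\beta$ with $a_\alpha\subseteq a_\beta$ and $b_\alpha\subseteq b_\beta$.
\end{itemize}
\end{defi}

\begin{defi}
A sequence $a$ is a \emph{tower} if $a_\alpha\subseteq^*a_\beta$ for all $\alpha<\beta$, and no $a_\beta$ almost contains all the $a_\alpha$.
\end{defi}

If $(a,b)$ is a gap then $a$ is a tower, since otherwise some $a_\beta$ would fill the gap. Being a tower is absolute between transitive models with the same $\omega_1$.

One poset will serve for both gaps and towers.

\begin{defi}
Let $\KK(a,b)$ be the set of finite partial functions $p$ from $\omega_1$ to $\omega$ such that
$$a_\alpha\cap b_\beta\neq\emptyset\quad\text{whenever $\alpha<\beta$ and $p(\alpha)=p(\beta)$,}$$
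ordered by reverse inclusion. For a tower $a$, let $\QQ(a)$ be $\KK(a,b)$ with $b_\alpha=\omega\setminus a_\alpha$. In this case the requirement reads $a_\alpha\not\subseteq a_\beta$.
\end{defi}

These posets do not change when they are recomputed in an extension with the same $\omega_1$. We need the following two propositions.

\begin{prop}\label{ccc}
$\KK(a,b)$ is ccc for every gap $(a,b)$, and $\QQ(a)$ is ccc for every tower $a$.
\end{prop}

\begin{prop}[essentially Kunen]\label{kunen}
Let $(a,b)$ be a pre-gap.
\begin{enumerate}
\item If $\KK(a,b)$ is ccc, then $(a,b)$ is a gap.
\item If $(a,b)$ is a fillable gap, then it is an S-gap.
\item If $(a,b)$ is an S-gap, then some ccc poset forces that it is filled.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{ccc}]
We treat both cases at once, putting $b_\alpha=\omega\setminus a_\alpha$ in the second. From uncountably many conditions choose $p_\xi$ $(\xi<\omega_1)$ which agree on a finite set $s$ and have domains $s\cup s_\xi$, where the $s_\xi$ are nonempty and $\max s_\xi<\min s_\eta$ for $\xi<\eta$. Put
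$$x_\xi=\bigcap_{\alpha\in s_\xi}a_\alpha,\qquad y_\xi=\bigcap_{\beta\in s_\xi}b_\beta,\qquad c=\bigcup_{\xi<\omega_1}x_\xi.$$
Since $x_\xi=^*a_{\min s_\xi}$, the set $c$ almost contains every $a_\alpha$. Hence $c\cap b_\beta$ is infinite for all large enough $\beta$. In the first case this is because $c$ does not fill the gap, and in the second because $c\not\subseteq^*a_\beta$.

The $b_\beta$ form a $\subseteq^*$-chain, so $y_\eta=^*b_\beta$ for some $\beta\in s_\eta$. Thus $c\cap y_\eta\neq\emptyset$ for all large enough $\eta$. As $c$ is countable, we also have $c=\bigcup_{\xi<\eta}x_\xi$ for all large enough $\eta$. So there are $\xi<\eta$ with $x_\xi\cap y_\eta\neq\emptyset$, and then $p_\xi\cup p_\eta$ is a condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kunen}]
Suppose that $c$ fills $(a,b)$. Every uncountable $\Gamma\subseteq\omega_1$ has an uncountable subset $\Gamma'$ on which the finite sets $a_\alpha\setminus c$ and $b_\alpha\cap c$ are constant. Considering points inside and outside $c$ separately, we get
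\begin{equation}\label{filled}
a_\alpha\cap b_\beta\subseteq(a_\alpha\cap b_\alpha)\cup(a_\beta\cap b_\beta)=\emptyset\qquad\text{for all }\alpha,\beta\in\Gamma'.
\end{equation}
The conditions $\{(\alpha,0)\}$, $\alpha\in\Gamma'$, then form an uncountable antichain of $\KK(a,b)$, which proves (1). For (2), apply \eqref{filled} to a given ground model $\Gamma$ inside an $\omega_1$-preserving extension where the gap is filled. Any two elements of $\Gamma'$ witness condition $S$ for $\Gamma$.

For (3), let $\RR$ consist of all pairs $(x,y)$ of disjoint subsets of $\omega$ such that $x\subseteq^*a_\alpha$ and $y\subseteq^*b_\alpha$ for some (hence all large enough) $\alpha$. Order $\RR$ by coordinatewise reverse inclusion. For each such $\alpha$, the condition $(x,y)$ has the extension
$$\bigl(x\cup(a_\alpha\setminus y),\ y\cup(b_\alpha\setminus x)\bigr),$$
whose coordinates almost contain $a_\alpha$ and $b_\alpha$. So the union of the first coordinates of a generic filter fills $(a,b)$.

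To see that $\RR$ is ccc, take conditions $(x_\xi,y_\xi)$ for $\xi<\omega_1$, with strictly increasing witnesses $\alpha_\xi$. After thinning out, there is one $n$ such that $x_\xi\setminus n\subseteq a_{\alpha_\xi}$ and $y_\xi\setminus n\subseteq b_{\alpha_\xi}$ for all $\xi$, and $(x_\xi\cap n,y_\xi\cap n)$ is constant. Condition $S$ gives $\xi<\eta$ with $a_{\alpha_\xi}\cap b_{\alpha_\eta}=a_{\alpha_\eta}\cap b_{\alpha_\xi}=\emptyset$. Then $(x_\xi\cup x_\eta,y_\xi\cup y_\eta)$ is a common extension.
\end{proof}

\section{S-gaps without T-gaps}

Theorem~\ref{main} follows by applying Theorem~\ref{productive} in any model with an S-gap, for instance a model of $\diamondsuit$ \cite{Dow}. The surviving S-gap is fillable by Proposition~\ref{kunen}(3).

\begin{proof}[Proof of Theorem~\ref{productive}]
(1) Let $(a,b)$ be an S-gap. Then $\KK(a,b)$ is ccc, and some ccc poset $\RR$ fills $(a,b)$. By (F1), both posets are still ccc in a productively ccc extension $V[G]$. There $(a,b)$ is a gap by Proposition~\ref{kunen}(1). It is still filled by $\RR$, since a filter generic over $V[G]$ is generic over $V$. So it is an S-gap by Proposition~\ref{kunen}(2).

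\medskip
(2) We iterate the posets $\QQ(a)$.

\begin{claim}\label{iteration}
Let $(\PP_\nu)_{\nu\leq\lambda}$ be a finite support iteration in which each iterand is $\QQ(\dot a)$ for some name $\dot a$ for a tower. Then $\PP_\lambda$ is productively ccc.
\end{claim}

\begin{proof}
Fix a ccc poset $\RR$. We show by induction that $\RR\times\PP_\nu$ is ccc, the case $\nu=0$ being trivial.

Suppose that $\PP_{\nu+1}=\PP_\nu*\QQ(\dot a)$. Then $\RR\times\PP_{\nu+1}$ embeds densely in $(\RR\times\PP_\nu)*\QQ(\dot a)$. Since $\RR\times\PP_\nu$ is ccc, it forces that $\dot a$ is still a tower. By Proposition~\ref{ccc}, \emph{applied in the extension by $\RR\times\PP_\nu$}, it forces that $\QQ(\dot a)$ is ccc. Now use (F1).

The limit step is the usual one. Given $(r_\xi,p_\xi)\in\RR\times\PP_\nu$ for $\xi<\omega_1$, we may assume that the supports of the $p_\xi$ form a $\Delta$-system whose root is contained in some $\mu<\nu$. Two of the conditions $(r_\xi,p_\xi\restriction\mu)$ are compatible. So are the corresponding $(r_\xi,p_\xi)$, because their supports are disjoint from $\mu$ on.
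\end{proof}

Build such an iteration in $\omega_2$ consecutive blocks. At the beginning of a block, fix a nonempty set of names for towers that represents all towers of the current extension. Within the block, force with $\QQ(\dot a)$ for each of these names in turn. They remain names for towers, because by Claim~\ref{iteration} every initial segment of the iteration preserves $\omega_1$. The resulting poset $\PP$ is productively ccc, and the length of the iteration has cofinality $\omega_2$.

Let $a$ be a tower in the extension by $\PP$. By (F2) it appears before the beginning of some block, so we have forced with $\QQ(a)$. Any ordinal $\alpha<\omega_1$ can be added to the domain of a condition by giving it an unused value. Hence the generic function is a total map from $\omega_1$ to $\omega$. One of its fibers $\Gamma$ is uncountable, and
$$a_\alpha\not\subseteq a_\beta\qquad\text{for all $\alpha<\beta$ in $\Gamma$.}$$
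As the left half of every gap is a tower, there are no T-gaps in the extension.
\end{proof}

\begin{rem}
In the terminology of \cite{BC}, the final model has no Suslin towers of length $\omega_1$. On the other hand, a normal Souslin tree remains Souslin as long as it remains ccc. Starting from $\diamondsuit$, we therefore get a model which has both a Souslin tree and a fillable gap, but no such tower.
\end{rem}

\end{document}
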